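\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Short Proofs of the Bounds on Preserving Cuts\\ in Directed Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanna, Putterman, and Sudan (ICALP 2024) proved that storing all cuts of an $n$-vertex directed hypergraph to a $(1\pm\eps)$ factor takes $n^{3-o(1)}$ bits when $\eps=2^{-O(\sqrt{\log n})}$, and that sparsifiers nearly attain this bound. We give elementary, self-contained proofs of both statements, with better parameters:
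\begin{enumerate}
\item For every $\eps\le 1/16$, a cut sketch needs $\lfloor n/3\rfloor^3/7$ bits in the worst case. The proof consists of one identity for cut values and the binomial theorem. It uses no Ruzsa--Szemer\'edi graphs, codes, or probability. A short extension gives $\Omega(n^3/\eps^2)$ bits when $n^{-1/2}\le\eps\le 1/16$.
\item Every directed hypergraph has a spectral sparsifier with $O(n^2\log(n)/\eps^2)$ hyperedges. Liu and Zhang (2026) obtained this size by generic chaining. Our proof needs only a union bound over simple random walks.
\end{enumerate}
\end{abstract}

\section{Introduction}

How many bits does it take to remember the approximate size of every cut in a network? For undirected graphs, Bencz\'ur and Karger \cite{BK96} showed that a reweighted subgraph with $\widetilde O(n/\eps^2)$ edges, called a \emph{sparsifier}, is enough. Kogan and Krauthgamer \cite{KK15} brought the question to hypergraphs, where $O(n\log(n)/\eps^2)$ hyperedges suffice by a theorem of Chen, Khanna, and Nagda \cite{CKN20}.

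In a \emph{directed} hypergraph, each hyperedge has a set of tail vertices and a set of head vertices. A set $S$ cuts the hyperedge if it contains some tail vertex and omits some head vertex. Here sparsifiers may need $\Omega(n^2)$ hyperedges, and Oko, Sakaue, and Tanigawa \cite{OST23} showed that $\widetilde O(n^2/\eps^2)$ suffice. Writing these hyperedges down takes $\widetilde O(n^3/\eps^2)$ bits. Kenneth and Krauthgamer \cite{KK24} asked how small an arbitrary data structure for the cuts, called a \emph{sketch}, can be.

Khanna, Putterman, and Sudan \cite[Theorem 1.3]{KPS24} showed that it cannot be much smaller: for some $\eps=2^{-\Theta(\sqrt{\log n})}$, every sketching scheme needs $n^3/2^{O(\sqrt{\log n})}$ bits. Our main purpose is to give a simpler proof of this theorem. We also give a simpler proof of the upper bound that accompanies it. We do not revisit their separate result on monotone submodular hypergraphs.

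\subsection{A Direct Lower Bound for Sketching Cuts}

We prove the lower bound in the following form, which applies to larger $\eps$ and does not lose the factor $2^{O(\sqrt{\log n})}$.

\begin{theorem}\label{thm:main}
For $0<\eps\le 1/16$, every $(1\pm\eps)$ cut-sketching scheme for unweighted directed hypergraphs on $n$ vertices uses at least $\lfloor n/3\rfloor^3/7$ bits.
\end{theorem}

The proof in \cite{KPS24} starts from the undirected hypergraphs that Kapralov, Krauthgamer, Tardos, and Yoshida \cite{KKTY21} build out of Ruzsa--Szemer\'edi graphs. It places $n$ of these in one directed hypergraph, gives each its own head vertex, and recovers their cuts by inclusion--exclusion. It then applies the compression bound of Dinur and Nissim \cite{DN03}.

The shortest route we can assemble from the literature replaces the first ingredient by a result of Chierichetti, Giacchini, Kumar, Panconesi, Tani, and Tomkins \cite{CGKPTT26}. Simplifying a case of a theorem of Liberty, Mitzenmacher, Thaler, and Ullman \cite{LMTU16}, they show that $\Omega(n^2)$ bits are needed to estimate how many sets of a set system meet a query set. They sample $2^{\Omega(n^2)}$ random matrices, apply Hoeffding's inequality in each column, multiply over the columns, and take a union bound to obtain pairwise separated instances. Putting $n$-tuples of these instances into the construction of \cite{KPS24} would also give $\Omega(n^3)$ for small constant $\eps$, although we have not seen this stated.

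Our hypergraphs combine two ideas from these works. The use of a head vertex as a selector is from \cite{KPS24}. Giving each set an identifying vertex, and choosing the query according to the instance, is as in \cite{CGKPTT26}. Hyperedges with three such parts also appear in the sparsifier lower bounds of \cite{KK24}. The simplification is in the analysis. We never select a separated family, so the sampling, the concentration inequality, the union bound, and the reduction between problems all disappear. Instead, \emph{every} string of $\lfloor n/3\rfloor^3$ bits defines a hypergraph, and two strings with the same sketch must agree in three quarters of their positions. Counting the instances that can share a sketch is a familiar method, used for graphs by Carlson, Kolla, Srivastava, and Trevisan \cite{CKST19}.

A second identifying vertex in each hyperedge gives the dependence on $\eps$ as well.

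\begin{theorem}\label{thm:eps}
For $n^{-1/2}\le\eps\le1/16$, every $(1\pm\eps)$ cut-sketching scheme for unweighted directed hypergraphs on $n$ vertices uses $\Omega(n^3/\eps^2)$ bits.
\end{theorem}

For set systems, essentially this dependence on $\eps$ is proved in \cite{LMTU16} using the spectra of random matrices. We use a fourth-moment estimate.

\subsection{Directed Hypergraph Sparsifiers without Chaining}

The upper bound in \cite[Theorem 1.2]{KPS24} is a spectral sparsifier with $O(n^2\log(n)\log(r)/\eps^2)$ hyperedges, where $r$ is the largest size of a hyperedge. It is obtained by lifting to ordered pairs of vertices and applying the chaining theorems of Lee \cite{Lee23} and of Jambulapati, Liu, and Sidford \cite{JLS23}. Liu and Zhang \cite{LZ26} removed the factor $\log r$, again by chaining. We reach the same bound directly.

\begin{theorem}\label{thm:upper}
For $0<\eps<1$, every weighted directed hypergraph on $n\ge2$ vertices has a $(1\pm\eps)$ spectral sparsifier with $O(n^2\log(n)/\eps^2)$ hyperedges. If the input has $m$ hyperedges of size at most $r$, one can be found with probability at least $1-15n^{-5}$ in time $\widetilde O(mr^2)$.
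\end{theorem}

The algorithm is essentially that of \cite{OST23}: protect some heavy hyperedges for each ordered pair, discard half of the others at random, and repeat. As in \cite{KPS24,LZ26}, we view a hyperedge as a set of pairs. We replace chaining by the standard integral over level sets, applied both to the weights and to the energies of the pairs. What remains is a statement about unweighted counts.

\subsection{Overview}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:lower} is the entire proof of Theorem~\ref{thm:main}. Sections~\ref{sec:eps} and~\ref{sec:upper} prove Theorems~\ref{thm:eps} and~\ref{thm:upper}.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\dots,q\}$, and $X\sd Y$ for the symmetric difference of two sets.

\begin{definition}
A \textbf{directed hypergraph} $H=(V,E,w)$ has a set $E$ of hyperedges $e=(L(e),R(e))$. The \textbf{tail} $L(e)$ and the \textbf{head} $R(e)$ are nonempty subsets of $V$, and $e$ has a weight $w_e>0$. We call $H$ \textbf{unweighted} if all weights are $1$. For $S\subseteq V$, $\cut_H(S)$ is the total weight of the hyperedges with $L(e)\cap S\neq\emptyset$ and $R(e)\not\subseteq S$.
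\end{definition}

\begin{definition}
A \textbf{$(1\pm\eps)$ cut-sketching scheme} using $s$ bits assigns a \textbf{sketch} in $\zo^s$ to each hypergraph $H$ on $V$. From the sketch and any $S\subseteq V$, a decoder must return a number within $\eps\cdot\cut_H(S)$ of $\cut_H(S)$.
\end{definition}

The last definition is needed only in Section~\ref{sec:upper}.

\begin{definition}
For $x\in\R^V$, and with $y_+=\max(y,0)$, let
\[
x^TL_Hx=\sum_{e\in E}w_e\max_{u\in L(e),\,v\in R(e)}(x_u-x_v)_+^2 .
\]
A \textbf{$(1\pm\eps)$ spectral sparsifier} of $H$ is a reweighted sub-hypergraph $\widehat H$ that satisfies $|x^TL_{\widehat H}x-x^TL_Hx|\le\eps\, x^TL_Hx$ for all $x$. Taking $x=\mathbf 1_S$ shows that it also preserves cuts.
\end{definition}

\section{The Space Lower Bound for Sketching Cuts}\label{sec:lower}

In this section we prove Theorem~\ref{thm:main}. We begin with the usual bound on the size of a Hamming ball, in the form we need.

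\begin{lemma}\label{lem:count}
Suppose each subset of an $N$-element set is given a label in $\zo^s$, and $|X\sd Y|\le N/4$ whenever $X$ and $Y$ have the same label. Then $s\ge N/7$.
\end{lemma}

\begin{proof}
By the binomial theorem, the number of sets with the same label as $Y$ is at most
\[
\sum_X 2^{N/4-|X\sd Y|}=2^{N/4}(3/2)^N\le 2^{6N/7}.
\]
So at least $2^{N/7}$ labels are used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lfloor n/3\rfloor$. Take vertices $a_i,b_i,c_i$ for $i\in[q]$, and leave any others isolated. For $X\subseteq[q]^3$, let $G_X$ have one hyperedge $e_{ij}$ for each $i,j\in[q]$, where
\[
L(e_{ij})=\{a_i\}\cup\{c_k:(i,j,k)\in X\},\qquad R(e_{ij})=\{b_j\}.
\]
Write $X_{jk}=\{i:(i,j,k)\in X\}$. For $Q\subseteq[q]$ and $j,k\in[q]$, consider the set
\[
S=\{a_i:i\in Q\}\cup\{b_t:t\ne j\}\cup\{c_k\}.
\]
It can cut only hyperedges with head $\{b_j\}$, and it cuts $e_{ij}$ exactly when $i\in Q$ or $i\in X_{jk}$. Hence
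\begin{equation}\label{eq:cut}
\cut_{G_X}(S)=|Q\cup X_{jk}|.
\end{equation}

Now suppose $G_X$ and $G_Y$ have the same sketch, and take $Q=Y_{jk}$. By \eqref{eq:cut}, the cut has value $|Y_{jk}\cup X_{jk}|$ in $G_X$ and value $|Y_{jk}|$ in $G_Y$. Both values are at most $q$, so the decoder's answer is within $\eps q$ of each. Their difference therefore satisfies
\[
|X_{jk}\setminus Y_{jk}|\le 2\eps q\le q/8 .
\]
Summing over $j$ and $k$ gives $|X\setminus Y|\le q^3/8$, and so by symmetry $|X\sd Y|\le q^3/4$. Lemma~\ref{lem:count}, with the sketch of $G_X$ as the label of $X$, shows that the scheme uses at least $q^3/7$ bits.
\end{proof}

The cut function of a directed hyperedge is submodular, so as in \cite{KPS24} the bound passes to hypergraphs with arbitrary submodular splitting functions.

\begin{corollary}
For $0<\eps\le1/16$, every $(1\pm\eps)$ cut-sketching scheme for submodular hypergraphs on $n$ vertices uses $\Omega(n^3)$ bits.
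\end{corollary}

\begin{remark}
Suppose a randomized scheme answers all cuts of each input correctly with probability at least $1/2$. Some fixing of its coins works for at least half of the sets $X$. Counting only those sets in Lemma~\ref{lem:count} lowers the bound by at most one bit.
\end{remark}

\section{Dependence on the Accuracy}\label{sec:eps}

In this section we repeat the argument with $d=\Theta(1/\eps^2)$ hyperedges in place of each $e_{ij}$.

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Let $q=\lfloor n/4\rfloor$ and $d=\lfloor 1/(3072\eps^2)\rfloor$. If $d=0$, then $\eps$ is bounded below by a constant and Theorem~\ref{thm:main} suffices. Otherwise $1\le d\le n/4$, so there is room for vertices $a_i,b_i,c_i$ for $i\in[q]$ and $a'_\ell$ for $\ell\in[d]$. For $X\subseteq[q]\times[d]\times[q]\times[q]$, let $G_X$ have one hyperedge for each triple $(i,\ell,j)$, with tail $\{a_i,a'_\ell\}\cup\{c_k:(i,\ell,j,k)\in X\}$ and head $\{b_j\}$.

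Fix $j$ and $k$. For $Q\subseteq[q]$ and $Q'\subseteq[d]$, the set
\[
S=\{a_i:i\notin Q\}\cup\{a'_\ell:\ell\notin Q'\}\cup\{b_t:t\ne j\}\cup\{c_k\}
\]
satisfies
\[
\cut_{G_X}(S)=qd-|Q||Q'|+\sum_{i\in Q,\,\ell\in Q'}\mathbf 1_X(i,\ell,j,k)\le qd .
\]
Suppose $G_X$ and $G_Y$ have the same sketch, and let $M$ be the $q\times d$ matrix with entries $M_{i\ell}=(\mathbf 1_X-\mathbf 1_Y)(i,\ell,j,k)\in\{-1,0,1\}$. The sum of $M$ over any rectangle $Q\times Q'$ then has absolute value at most $2\eps qd$. For $\sigma\in\{\pm1\}^d$, split the columns by the sign of $\sigma_\ell$ and the rows by whether $(M\sigma)_i\ge0$. This gives four rectangles, so
\[
\|M\sigma\|_1\le 8\eps qd .
\]

Choose $\sigma$ uniformly at random. If row $i$ has $h\ge1$ nonzero entries, then $Z=(M\sigma)_i$ has $\E Z^2=h$ and $\E Z^4\le3h^2$. As in the usual proof of Khintchine's inequality, H\"older's inequality gives
\[
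\E|Z|\ge\frac{(\E Z^2)^{3/2}}{(\E Z^4)^{1/2}}\ge\sqrt{h/3}\ge \frac h{\sqrt{3d}} .
\]
Summing over the rows shows that $M$ has at most $\sqrt{3d}\cdot8\eps qd\le qd/4$ nonzero entries. Summing over $j$ and $k$ gives $|X\sd Y|\le q^3d/4$. By Lemma~\ref{lem:count}, the scheme uses at least $q^3d/7=\Omega(n^3/\eps^2)$ bits.
\end{proof}

\section{Directed Hypergraph Sparsifiers}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We use Ville's inequality \cite{Vil39}: a nonnegative supermartingale that starts at $1$ ever reaches $K$ with probability at most $1/K$. Let $W_t$ be the sum of the first $t$ terms of a sequence of independent uniform signs, and let $\delta,a>0$. Since $\cosh(2\delta)\le e^{2\delta^2}$, both processes $\exp(\pm2\delta W_t-2\delta^2t)$ are such supermartingales. Hence
\begin{equation}\label{eq:walk}
\Pr\bigl[\exists t:\ |W_t|>\delta(t+a)\bigr]\le2e^{-2\delta^2a}.
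\end{equation}

For a hyperedge $e$, let $P(e)=L(e)\times R(e)$. The algorithm repeats the following step.

\begin{definition}
A \textbf{halving round} with integer parameter $\lambda\ge1$ gives each pair in $V\times V$ a bucket of capacity $\lambda$. It processes the hyperedges $e_1,\dots,e_m$ in order of non-increasing weight. If some pair in $P(e_i)$ has room in its bucket, then $e_i$ goes into the first such bucket. Otherwise $e_i$ is called \textbf{loose}.

Next, each loose hyperedge $e$ receives an independent uniform sign $\sigma_e$. If more than half of the signs are $+1$, all of them are negated. Finally, the weight of each loose $e$ is multiplied by $1+\sigma_e$, and hyperedges of weight zero are deleted.
\end{definition}

At most $\lambda n^2$ hyperedges lie in buckets, so at most $(m+\lambda n^2)/2$ hyperedges survive the round.

\begin{lemma}\label{lem:round}
Let $\delta=2\sqrt{\ln(n)/\lambda}$. With probability at least $1-3n^{-6}$, the output $\widehat H$ of a halving round on $H$ is a $(1\pm\delta)$ spectral sparsifier of $H$.
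\end{lemma}

\begin{proof}
For $T\subseteq V\times V$ and $0\le i\le m$, let $E_i(T)=\{e_j: j\le i,\ P(e_j)\cap T\ne\emptyset\}$. Let $\ell_i(T)$ be the number of loose hyperedges in $E_i(T)$, and let $D_i(T)$ be the sum of their signs. Negating all signs does not change $|D_i(T)|$, so we may bound it using the original, independent signs. For fixed $T$, the values $D_i(T)$ are the positions of a single random walk after $\ell_i(T)$ steps. Apply \eqref{eq:walk} with $a=\lambda|T|$ to each nonempty $T$. Except with probability at most $\sum_{t\ge1}n^{2t}\cdot2n^{-8t}\le3n^{-6}$, we have
\begin{equation}\label{eq:event}
|D_i(T)|\le\delta\bigl(\ell_i(T)+\lambda|T|\bigr)\qquad\text{for all $i$ and $T$,}
\end{equation}
where the case $T=\emptyset$ is trivial. Assume that this holds.

Fix $i$ and $T$, and let $T'$ consist of the pairs in $T$ whose buckets are full after the first $i$ hyperedges have been processed. A hyperedge becomes loose only when the buckets of all its pairs are full. So $E_i(T)$ and $E_i(T')$ contain the same loose hyperedges. The buckets of $T'$ hold $\lambda|T'|$ further members of $E_i(T)$. Thus \eqref{eq:event}, applied to $T'$, gives
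\begin{equation}\label{eq:relative}
|D_i(T)|=|D_i(T')|\le\delta\bigl(\ell_i(T')+\lambda|T'|\bigr)\le\delta\,|E_i(T)|.
\end{equation}

Now let $x\in\R^V$. For $\alpha,\beta\ge0$, let $i(\alpha)$ be the number of hyperedges of weight greater than $\alpha$, and let $T_\beta=\{(u,v):(x_u-x_v)_+^2>\beta\}$. A hyperedge $e$ lies in $E_{i(\alpha)}(T_\beta)$ exactly when $\alpha<w_e$ and $\beta<\max_{(u,v)\in P(e)}(x_u-x_v)_+^2$. The area of this rectangle is the contribution of $e$ to $x^TL_Hx$. Hence
\[
x^TL_Hx=\int_0^\infty\!\!\int_0^\infty|E_{i(\alpha)}(T_\beta)|\,d\alpha\,d\beta,
\qquad
x^TL_{\widehat H}x-x^TL_Hx=\int_0^\infty\!\!\int_0^\infty D_{i(\alpha)}(T_\beta)\,d\alpha\,d\beta .
\]
Integrating \eqref{eq:relative} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $m^*=4000\,n^2\ln(n)/\eps^2$. While the current number $m'$ of hyperedges exceeds $m^*$, run a halving round with $\lambda=\lfloor m'/(2n^2)\rfloor\ge m'/(4n^2)$. The round leaves at most $3m'/4$ hyperedges, and its error in Lemma~\ref{lem:round} is at most $4\sqrt{n^2\ln(n)/m'}$. Since $m\le4^n$, there are at most $5n$ rounds. All of them succeed with probability at least $1-15n^{-5}>0$.

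A round that is followed by $t$ more rounds starts with $m'>(4/3)^tm^*$. So the errors sum to at most
\[
\frac{4\eps}{\sqrt{4000}}\sum_{t\ge0}(3/4)^{t/2}\le\frac\eps2 .
\]
Over all rounds, $x^TL_Hx$ is therefore multiplied by a factor between $1-\eps/2$ and $e^{\eps/2}\le1+\eps$. A round takes time $O(m'r^2+m'\log m')$, and $m'$ decreases geometrically, which gives the running time.
\end{proof}

\begin{corollary}
For $n^{-1/2}\le\eps\le1/16$, the optimal size of a $(1\pm\eps)$ cut sketch for unweighted directed hypergraphs is between $\Omega(n^3/\eps^2)$ and $O(n^3\log(n)/\eps^2)$ bits.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:eps}. For an unweighted input, each weight in the sparsifier above is $2^t$ for an integer $0\le t\le5n$. So each hyperedge can be stored, with its weight, in $2n+O(\log n)$ bits.
\end{proof}

\begin{remark}
The reduction to undirected hypergraphs in \cite[Theorem 1.1]{KPS24} replaces $e$ by $P(e)\cup\{*\}$, and gives the pair $(u,v)$ the value $(x_u-x_v)_+$ and the new vertex $*$ the value $0$. The smallest value on the new hyperedge is then $0$, so its largest squared difference is $\max_{(u,v)\in P(e)}(x_u-x_v)_+^2$. Our proof uses the sets $P(e)$ but needs no theorem about undirected sparsifiers.
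\end{remark}

\begin{thebibliography}{CGK+26}

\bibitem[BK96]{BK96}
A.~A. Bencz\'ur and D.~R. Karger.
Approximating $s$-$t$ minimum cuts in $\widetilde O(n^2)$ time. In \emph{STOC}, 1996.

\bibitem[CGK+26]{CGKPTT26}
F.~Chierichetti, M.~Giacchini, R.~Kumar, A.~Panconesi, E.~Tani, and A.~Tomkins.
Sketching intersection profiles: a simple proof and three applications. arXiv:2606.13182, 2026.

\bibitem[CKN20]{CKN20}
Y.~Chen, S.~Khanna, and A.~Nagda.
Near-linear size hypergraph cut sparsifiers. In \emph{FOCS}, 2020.

\bibitem[CKST19]{CKST19}
C.~Carlson, A.~Kolla, N.~Srivastava, and L.~Trevisan.
Optimal lower bounds for sketching graph cuts. In \emph{SODA}, 2019. arXiv:1712.10261.

\bibitem[DN03]{DN03}
I.~Dinur and K.~Nissim.
Revealing information while preserving privacy. In \emph{PODS}, 2003.

\bibitem[JLS23]{JLS23}
A.~Jambulapati, Y.~P. Liu, and A.~Sidford.
Chaining, group leverage score overestimates, and fast spectral hypergraph sparsification. In \emph{STOC}, 2023.

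\bibitem[KK15]{KK15}
D.~Kogan and R.~Krauthgamer.
Sketching cuts in graphs and hypergraphs. In \emph{ITCS}, 2015.

\bibitem[KK24]{KK24}
Y.~Kenneth and R.~Krauthgamer.
Cut sparsification and succinct representation of submodular hypergraphs. In \emph{ICALP}, 2024. arXiv:2307.09110.

\bibitem[KKTY21]{KKTY21}
M.~Kapralov, R.~Krauthgamer, J.~Tardos, and Y.~Yoshida.
Towards tight bounds for spectral sparsification of hypergraphs. In \emph{STOC}, 2021. arXiv:2011.06530.

\bibitem[KPS24]{KPS24}
S.~Khanna, A.~Putterman, and M.~Sudan.
Almost-tight bounds on preserving cuts in classes of submodular hypergraphs. In \emph{ICALP}, 2024. Theorem numbers refer to the arXiv version.

\bibitem[Lee23]{Lee23}
J.~R. Lee.
Spectral hypergraph sparsification via chaining. In \emph{STOC}, 2023.

\bibitem[LMTU16]{LMTU16}
E.~Liberty, M.~Mitzenmacher, J.~Thaler, and J.~Ullman.
Space lower bounds for itemset frequency sketches. In \emph{PODS}, 2016. arXiv:1407.3740.

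\bibitem[LZ26]{LZ26}
C.~Liu and Y.~Zhang.
Rank-independent spectral hypergraph sparsification via global-dictionary chaining. arXiv:2607.09074, 2026.

\bibitem[OST23]{OST23}
K.~Oko, S.~Sakaue, and S.~Tanigawa.
Nearly tight spectral sparsification of directed hypergraphs. In \emph{ICALP}, 2023. arXiv:2204.02537.

\bibitem[Vil39]{Vil39}
J.~Ville.
\emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, 1939.

\end{thebibliography}

\end{document}
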